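\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,allcolors=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gauss}{\mathcal{N}}
\newcommand{\opn}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title{A Variational Proof of the Equivalence\\ between the Generalized CLT and KLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang, Lee and Vempala showed that improving the bound $n^{1/4}$ on the KLS constant $\psi_n$ by a power of $n$ is equivalent to a polynomial rate in the central limit theorem for the inner product of two independent isotropic log-concave vectors. We give a short proof of their theorem. For one direction, we perturb a measure that nearly minimizes the spectral gap, suitably normalized by the covariance. A first and a second variation give $\psi_n=O(\log^{3/2}n)$ unconditionally. For the other direction, the Poincar\'e inequality shows that the inner product is within $O(\psi_n^2\log n)$ of a Gaussian in $W_2$. The proof uses neither stochastic localization nor moment maps.
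\end{abstract}

\section{Introduction}

The inner product of two independent uniform points of a centered cube in $\R^n$ is a sum of $n$ independent terms, so it is nearly Gaussian. Klartag's central limit theorem for convex bodies~\cite{K07} suggests that convexity can take the place of independent coordinates. Jiang, Lee and Vempala~\cite{JLV} made this precise. Call a probability measure \emph{log-concave} if its density is $e^{-V}$ with $V:\R^n\to\R\cup\{\infty\}$ convex, and \emph{isotropic} if it is centered with covariance $I$. Their \emph{Generalized CLT} conjecture states that independent isotropic log-concave vectors $x,y$ satisfy
\[
W_2(\ip xy,G)=O(1),\qquad G\sim\Gauss(0,n).
\]
Here $W_2(a,b)$ is the least value of $(\E|a-b|^2)^{1/2}$ over all couplings. They tied this question to the isoperimetric conjecture of Kannan, Lov\'asz and Simonovits~\cite{KLS}.

\begin{defn}[KLS constant]
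For a log-concave measure $\mu$, let $\psi_\mu$ be the least constant such that $\mu(U)\le\psi_\mu\,\mu^+(U)$ whenever $\mu(U)\le1/2$, where $\mu^+$ is boundary measure. Let $\psi_n=\sup\psi_\mu$, over isotropic log-concave $\mu$ in $\R^n$.
\end{defn}

Our purpose is to give a simple proof of their main theorem. Throughout, $n\ge2$.

\begin{thm}[Generalized CLT and KLS~\cite{JLV}]\label{thm:main}
Let $0<\epsilon<1/2$ and $\delta>0$.
\begin{enumerate}
\item Suppose that $W_2(\ip xy,G)=O(n^{1/2-\epsilon})$ whenever $x,y$ are independent samples of one isotropic log-concave measure in $\R^n$. Then $\psi_n=O(n^{1/4-\epsilon/2+\delta})$.
\item Suppose that $\psi_n=O(n^{1/4-\epsilon/2})$. Then $W_2(\ip xy,G)=O(n^{1/2-\epsilon+\delta})$ for all independent isotropic log-concave vectors $x,y$ in $\R^n$, with possibly different laws.
\end{enumerate}
\end{thm}

The proof consists of two independent estimates, proved in Sections~\ref{sec:kls} and~\ref{sec:clt}.

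\begin{thm}\label{thm:kls}
We have $\psi_n=O(\log^{3/2}n)$.
\end{thm}

\begin{thm}\label{thm:clt}
Independent isotropic log-concave vectors $x,y$ in $\R^n$ satisfy $W_2(\ip xy,G)=O(\psi_n^2\log n)$.
\end{thm}

Theorem~\ref{thm:clt} gives part 2 of Theorem~\ref{thm:main}. Since $1/4-\epsilon/2+\delta>0$, Theorem~\ref{thm:kls} gives the conclusion of part 1, even without its hypothesis.

The original proof uses Eldan's stochastic localization~\cite{E13} in both directions. Part 1 also needs a family of tensor inequalities and an iteration on the exponent. Chen~\cite{Chen} later made part 1 unconditional by proving $\psi_n=n^{o(1)}$. Klartag and Lehec~\cite{KL} obtained a polylogarithmic bound and Klartag~\cite{K23} obtained $O(\sqrt{\log n})$, all by stochastic localization. In 2026 the KLS conjecture $\psi_n=O(1)$ was proved~\cite{BKL,SZ,BK}, and Liu~\cite{Liu} derived the Generalized CLT from moment-map estimates of Letwin~\cite{Let}. E.~Milman~\cite{M26} has presented a short proof of KLS through the moment map, and notes that a logarithmic bound is easier in that framework. This route rests on the existence and regularity theory of a Monge--Amp\`ere equation and on calculus in the resulting Hessian metric.

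So Theorems~\ref{thm:kls} and~\ref{thm:clt} are weaker than the best known bounds, and our contribution is their proofs. We construct no stochastic process and solve no nonlinear equation, and there is no iteration or induction. Beyond textbook facts, the only result we quote is the equivalence of isoperimetry, spectral gap and concentration (Theorem~\ref{thm:milman}), known since 2009.

The idea behind Theorem~\ref{thm:kls} is the following. Take a measure that nearly minimizes the product of its spectral gap $\lambda$ and a smooth substitute for $\opn A$, where $A$ is its covariance. Multiply its density by an affine function of small slope $t$, which preserves log-concavity. The derivatives of the first eigenfunction are almost extremal in the Poincar\'e inequality, so mixing them into the eigenfunction lowers the Rayleigh quotient. Summed over orthogonal directions, the relative decrease of $\lambda$ is at least $t^2/(\lambda^2\opn A)$, while the relative increase of the other factor is at most $t^2/\lambda$, both up to logarithms. Minimality then bounds $\lambda\opn A$ from below.

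Several ingredients are borrowed. The closest earlier argument is Klartag's~\cite{K23}, from which we take the estimate on derivatives of the eigenfunction (Lemma~\ref{lem:bochner}). An affine weight is a single step of stochastic localization. The potential $\tr A^q$ and the bound on third moments through the Poincar\'e inequality go back to Eldan~\cite{E13} and are also used in~\cite{JLV}. What appears to be new is to apply one such step to a near-minimizer while varying the eigenfunction with it. For Theorem~\ref{thm:clt} we use Stein's method, as Liu~\cite{Liu} does. We start from the inequality behind the Stein kernels of Courtade, Fathi and Pananjady~\cite{CFP}, and pass to $W_2$ by the Gaussian interpolation of~\cite{OV,LNP,Bon}. Each of these steps is proved below.

\section{Preliminaries}

\subsection{Notation and Definitions}

We write $|\cdot|$ for the Euclidean norm, and $\opn\cdot$ and $\|\cdot\|_F$ for the operator and Frobenius norms. For $A\succeq0$, let $\|A\|_q=(\tr A^q)^{1/q}$. The covariance matrix of $\mu$ is $A_\mu$. The \emph{spectral gap} $\lambda(\mu)$ is the largest $\lambda$ for which the Poincar\'e inequality
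\[
\lambda\Var_\mu g\le\E_\mu|\nabla g|^2
\]
holds for all locally Lipschitz $g\in L^2(\mu)$. From here on, constants in $O(\cdot)$ and $\Omega(\cdot)$ are universal, and those in $O_n(\cdot)$ depend only on $n$.

\subsection{Log-concave measures}

Let $D(\mu)$ be the supremum of $\E_\mu|g-\E_\mu g|$ over $1$-Lipschitz functions $g$. The following theorem combines work of Cheeger, Maz'ya, Buser, Ledoux and E.~Milman.

\begin{thm}[{\cite[Theorem 1.5]{M09}}]\label{thm:milman}
For log-concave $\mu$, the quantities $\psi_\mu$, $\lambda(\mu)^{-1/2}$ and $D(\mu)$ agree up to universal constant factors.
\end{thm}

For independent $x,x'\sim\mu$ we have $D(\mu)\le\E|x-x'|\le\sqrt{2\tr A_\mu}$. This recovers the classical bound of~\cite{KLS}: for a universal $c_0>0$,
\begin{equation}\label{eq:trace}
\lambda(\mu)\tr A_\mu\ge c_0 .
\end{equation}

\begin{lem}\label{lem:cov}
Let $x$ be log-concave with mean $m$, covariance $A$ and spectral gap at least $\lambda>0$. Put $\bar x=x-m$. Every square-integrable $u=u(x)$ satisfies
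\[
|\E\,u\bar x|^2\le\opn A\,\E u^2
\qquad\text{and}\qquad
\big\|\E\,u(\bar x\bar x^T-A)\big\|_F^2\le\frac{4\opn A}{\lambda}\,\E u^2 .
\]
\end{lem}

\begin{proof}
Call the vector $z$ and the matrix $M$. By Cauchy--Schwarz,
\[
|z|^4=(\E\,u\ip z{\bar x})^2\le\E u^2\cdot\opn A|z|^2,
\qquad
\|M\|_F^4\le\E u^2\cdot\Var(\bar x^TM\bar x).
\]
The Poincar\'e inequality bounds the last variance by $4\E|M\bar x|^2/\lambda\le4\opn A\|M\|_F^2/\lambda$.
\end{proof}

\subsection{The first eigenfunction}\label{sec:eigen}

Call a probability measure $\mu$ \emph{regular} if it has density $e^{-V}$ on a closed ellipsoid $K$ inside the unit ball, with $V\in C^\infty(K)$ convex. Write $\lambda=\lambda(\mu)$, $A=A_\mu$ and $\bar x=x-\E x$, with expectations under $\mu$. By standard elliptic theory, $\lambda$ is the first nonzero Neumann eigenvalue of $-L$, where $L=\Delta-\ip{\nabla V}{\nabla}$. Fix an eigenfunction $f\in C^\infty(K)$ with $\E f=0$ and $\E f^2=1$. The eigenvalue equation reads
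\begin{equation}\label{eq:weak}
\E B(f,v)=0\quad\text{for all }v\in C^\infty(K),
\qquad\text{where } B(u,v)=\ip{\nabla u}{\nabla v}-\lambda uv .
\end{equation}
Taking $v=f$ and $v=\bar x_i$ gives $\E|\nabla f|^2=\lambda$ and $\E\nabla f=\lambda\,\E f\bar x$. We denote the deficit in the Poincar\'e inequality by
\[
Q(h)=\E|\nabla h|^2-\lambda\Var h\ \ge0 .
\]

\begin{lem}[{cf.\ \cite[Proposition 2.3]{K23}}]\label{lem:bochner}
We have $\E\|\nabla^2f\|_F^2\le\lambda^2$. For every orthonormal basis $(\theta_i)$ of $\R^n$,
\[
\sum_iQ(\partial_{\theta_i}f)\le\lambda^3\opn A .
\]
\end{lem}

\begin{proof}
Since $\nabla^2V\succeq0$, Bochner's formula gives $\frac12L|\nabla f|^2\ge\|\nabla^2f\|_F^2-\lambda|\nabla f|^2$. The expectation of the left side is $\int_{\partial K}\ip{\nabla^2f\,\nabla f}{N}e^{-V}$, where $N$ is the outer normal. Differentiating $\ip{\nabla f}N=0$ along the tangent vector $\nabla f$ gives $\ip{\nabla^2f\,\nabla f}N=-\ip{\nabla f}{\partial_{\nabla f}N}$, which is nonpositive because $K$ is convex. This proves the first claim. By Lemma~\ref{lem:cov},
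\[
\sum_iQ(\partial_{\theta_i}f)\le\lambda^2-\lambda\big(\lambda-|\E\nabla f|^2\big)=\lambda^3|\E f\bar x|^2\le\lambda^3\opn A.\qedhere
\]
\end{proof}

\section{From a Near-Minimizer to KLS}\label{sec:kls}

Let $q=\lceil\log n\rceil+2$, so that $n^{1/q}\le e$. We use the potential
\[
J(\mu)=\lambda(\mu)\,\Phi(A_\mu),\qquad \Phi(A)=\|A\|_q^{1-2/q}\,(\tr A)^{1/q}.
\]
The function $\Phi$ is increasing in the positive semi-definite order, and
\begin{equation}\label{eq:phi}
\opn A^{1-1/q}\le\Phi(A)\le e^2\opn A^{1-1/q}.
\end{equation}
Its degree is slightly less than $1$, which keeps a near-minimizer from shrinking to a point. The trace factor will force the eigenfunction to depend on many directions. Theorem~\ref{thm:kls} follows by truncation from the next lemma.

\begin{lem}\label{lem:J}
The infimum $J_*$ of $J$ over regular measures in $\R^n$ is $\Omega(q^{-3})$.
\end{lem}

\subsection{Variations of the potential}

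A regular measure has $\opn A\le\tr A\le1$. Hence \eqref{eq:trace} and \eqref{eq:phi} give
\begin{equation}\label{eq:apriori}
\lambda\ge c_0,\qquad J\ge\lambda\opn A,\qquad J\ge\frac{c_0}{n}\opn A^{-1/q}.
\end{equation}
In particular $J_*>0$. Let $t>0$ be small enough in terms of $n$, and choose a regular $\mu$ with $J(\mu)\le e^{t^3}J_*$. We use the notation of Section~\ref{sec:eigen} for this $\mu$.

The third inequality in \eqref{eq:apriori} bounds $\opn A$ from below, and the second then bounds $\lambda$ from above. So $\lambda$, $\opn A$ and their reciprocals are all $O_n(1)$. This makes the error terms below uniform, although $\mu$ depends on $t$. By the choice of $\mu$ and the inequality $\log r\le r-1$, every regular $\nu$ satisfies
\begin{equation}\label{eq:min}
\frac{\lambda(\nu)-\lambda}{\lambda}+\log\frac{\Phi(A_\nu)}{\Phi(A)}\ge-t^3 .
\end{equation}
We apply this to two competitors. The first contracts $\mu$ along a subspace.

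\begin{lem}[First variation]\label{lem:first}
For every orthogonal projection $P$,
\[
\E|P\nabla f|^2\ge\frac\lambda q\cdot\frac{\tr(PA)}{\tr A}-O_n(t).
\]
\end{lem}

\begin{proof}
Let $M=(I+tP)^{-1/2}$. Since $\opn M\le1$, the law $\nu$ of $Mx$ is regular. The test function $f\circ M^{-1}$ gives $\lambda(\nu)\le\lambda+t\,\E|P\nabla f|^2$. The covariance $A_\nu=MAM$ satisfies $\|A_\nu\|_q\le\|A\|_q$ and $\tr A_\nu=\tr A-\frac t{1+t}\tr(PA)$. Thus \eqref{eq:min} gives
\[
\frac t\lambda\,\E|P\nabla f|^2-\frac{t}{q(1+t)}\cdot\frac{\tr(PA)}{\tr A}\ge-t^3.\qedhere
\]
\end{proof}

The second competitor multiplies $\mu$ by an affine function. For $\theta\in\R^n$, let $T_\theta=\E\,\ip\theta{\bar x}\,\bar x\bar x^T$. Let $H$ be the set of all $\theta$ such that
\begin{equation}\label{eq:H}
\E\,f\ip\theta{\bar x}=0,\qquad \E\,f\partial_\theta f=0,\qquad \frac{d}{dr}\Big|_{r=0}\log\Phi(A+rT_\theta)=0 .
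\end{equation}
These conditions are linear in $\theta$, so $H$ is a subspace of codimension at most $3$. They remove the first-order terms from the next computation.

\begin{lem}[Second variation]\label{lem:second}
Let $s=12q^2/\lambda$. For every unit vector $\theta\in H$,
\[
2s\,\E(\partial_\theta f)^2\le s^2Q(\partial_\theta f)+\frac{\lambda q}{2}\cdot\frac{\tr(A^{q-2}T_\theta^2)}{\tr A^q}+O_n(t).
\]
\end{lem}

\begin{proof}
Put $\ell=\ip\theta{\bar x}$ and $h=\partial_\theta f$. Since $\E\ell=0$ and $|\ell|\le2$ on $K$, the measure $d\nu=(1+t\ell)\,d\mu$ is regular for $t<1/2$. By \eqref{eq:H} we have $\E f\ell=\E fh=0$, and so $\E h=\lambda\E f\ell=0$.

We bound $\lambda(\nu)$ with the test function $g=f+tsh$. As $B(f,\ell v)=\ell B(f,v)+hv$, equation \eqref{eq:weak} gives $\E\,\ell B(f,v)=-\E hv$ for all smooth $v$. Therefore
\begin{align*}
\E_\nu B(g,g)&=\E\,(1+t\ell)\big[B(f,f)+2tsB(f,h)+t^2s^2B(h,h)\big]\\
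&=t^2\big(s^2Q(h)-2s\,\E h^2\big)+t^3s^2\,\E\,\ell B(h,h).
\end{align*}
The last term is $O_n(t^3)$, because $\E h^2\le\lambda$ and $\E|\nabla h|^2\le\lambda^2$ by Lemma~\ref{lem:bochner}. Also $\E_\nu g=t^2s\,\E\ell h=O_n(t^2)$ and $\Var_\nu g=1+O_n(t)$. Hence
\begin{equation}\label{eq:gain}
\lambda(\nu)-\lambda\le\frac{\E_\nu B(g,g)+\lambda(\E_\nu g)^2}{\Var_\nu g}=t^2\big(s^2Q(h)-2s\,\E h^2\big)+O_n(t^3).
\end{equation}

For the covariance, we have $A_\nu\preceq\E_\nu\,\bar x\bar x^T=A+tT_\theta$. In an eigenbasis of $A$, with eigenvalues $a_i$, the coefficient of $t^2$ in $\tr(A+tT_\theta)^q$ is
\[
\frac q2\sum_{k=0}^{q-2}\sum_{i,j}a_i^ka_j^{q-2-k}(T_\theta)_{ij}^2\le\frac{q(q-1)}2\tr(A^{q-2}T_\theta^2),
\]
by the weighted AM--GM inequality and the symmetry of $T_\theta$. Now $\log\Phi(A)=\frac{q-2}{q^2}\log\tr A^q+\frac1q\log\tr A$. Apply $\log r\le r-1$ to the ratio of the new and old value of each trace. The terms linear in $t$ cancel by the third condition in \eqref{eq:H}, leaving
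\begin{equation}\label{eq:cost}
\log\frac{\Phi(A_\nu)}{\Phi(A)}\le\log\frac{\Phi(A+tT_\theta)}{\Phi(A)}\le\frac{qt^2}{2}\cdot\frac{\tr(A^{q-2}T_\theta^2)}{\tr A^q}+O_n(t^3).
\end{equation}
Insert \eqref{eq:gain} and \eqref{eq:cost} into \eqref{eq:min} and multiply by $\lambda/t^2$.
\end{proof}

\subsection{Bounding the potential}

\begin{proof}[Proof of Lemma~\ref{lem:J}]
If $\tr A\le6\opn A$, then $\lambda\opn A\ge c_0/6$ by \eqref{eq:trace}. Suppose instead that $\tr A>6\opn A$, and let $P$ be the orthogonal projection onto $H$. Then $\tr(PA)\ge\tr A-3\opn A\ge\frac12\tr A$, so Lemma~\ref{lem:first} gives
\begin{equation}\label{eq:spread}
2s\,\E|P\nabla f|^2\ge12q-O_n(t).
\end{equation}

Let $(\theta_i)$ be an orthonormal basis of $\R^n$ that extends one of $H$. Let $(e_j)$ be an orthonormal eigenbasis of $A$, and let $\bar y$ be an independent copy of $\bar x$. Then
\begin{equation}\label{eq:third}
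\begin{split}
\sum_i\tr(A^{q-2}T_{\theta_i}^2)&=\E\,\ip{\bar x}{\bar y}^2\,\bar x^TA^{q-2}\bar y=\sum_ja_j^{q-2}\|T_{e_j}\|_F^2\\
&\le\frac4\lambda\opn A\tr A^{q-1}\le\frac{4e}\lambda\tr A^q .
\end{split}
\end{equation}
The first inequality is Lemma~\ref{lem:cov} with $u=\ip{e_j}{\bar x}$. The second uses $\opn A\le\|A\|_q$ and H\"older's inequality $\tr A^{q-1}\le n^{1/q}\|A\|_q^{q-1}$.

Sum Lemma~\ref{lem:second} over those $\theta_i$ that lie in $H$. The two main terms on the right are nonnegative for every $\theta$, so we may extend their sums to all $i$. By \eqref{eq:spread}, Lemma~\ref{lem:bochner} and \eqref{eq:third},
\[
12q\le s^2\lambda^3\opn A+2eq+O_n(t)\le144q^4\lambda\opn A+6q+O_n(t).
\]
In both cases, then,
\[
e^{t^3}J_*\ge J(\mu)\ge\lambda\opn A\ge\min\Big\{\frac{c_0}6,\frac1{24q^3}\Big\}-O_n(t).
\]
Let $t\to0$ with $n$ fixed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kls}}

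Let $\mu$ now be any isotropic log-concave measure, and let $x\sim\mu$. Add an independent $\Gauss(0,I/n)$ vector to $x$ to get $x'$. Then $\E|x-x'|\le1$, and the density of $x'$ is smooth, positive and, by the Pr\'ekopa--Leindler inequality, log-concave. Let $\nu$ be the law of $x'$ conditioned on $|x'|\le2n$. This event has probability at least $1/2$, so $A_\nu\preceq2\,\E x'x'^T\preceq4I$.

Scaling $\nu$ by $1/(2n)$ gives a regular measure with spectral gap $4n^2\lambda(\nu)$ and covariance at most $n^{-2}I$. By \eqref{eq:phi},
\[
J_*\le4n^2\lambda(\nu)\cdot e^2n^{-2+2/q}\le4e^4\lambda(\nu).
\]
Lemma~\ref{lem:J} and Theorem~\ref{thm:milman} now give $D(\nu)=O(q^{3/2})$.

Let $x''=x'$ if $|x'|\le2n$, and otherwise let $x''$ be a fresh sample of $\nu$. Then $x''\sim\nu$ and
\[
\E|x'-x''|\le2\,\E|x'|\mathbf 1_{\{|x'|>2n\}}\le\E|x'|^2/n\le2 .
\]
Hence $D(\mu)\le D(\nu)+2\,\E|x-x''|\le D(\nu)+6$. By Theorem~\ref{thm:milman}, $\psi_\mu=O(\log^{3/2}n)$.\qed

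\section{From KLS to Generalized CLT}\label{sec:clt}

Let $x,y$ be independent isotropic log-concave vectors in $\R^n$, and let $\lambda$ be the smaller of their spectral gaps. We prove that
\begin{equation}\label{eq:clt}
W_2(\ip xy,G)\le\sqrt2+\frac{2\log n}{\lambda}.
\end{equation}
This implies Theorem~\ref{thm:clt}, since linear test functions give $\lambda\le1$ and Theorem~\ref{thm:milman} gives $1/\lambda=O(\psi_n^2)$. Put $S=\ip xy/\sqrt n$. The next lemma says that $S$ nearly satisfies the Gaussian integration by parts formula.

\begin{lem}\label{lem:stein}
For every smooth $\varphi:\R\to\R$ with $\varphi,\varphi',\varphi''$ bounded,
\[
\big|\E[S\varphi(S)-\varphi'(S)]\big|\le\frac{2\|\varphi'(S)\|_{L^2}+\|\varphi''(S)\|_{L^2}}{\lambda\sqrt n}.
\]
\end{lem}

We first deduce \eqref{eq:clt}, by rotating $S$ into a Gaussian and bounding the speed of its quantiles.

\begin{proof}[Proof of Theorem~\ref{thm:clt} using Lemma~\ref{lem:stein}]
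Let $Z\sim\Gauss(0,1)$ be independent of $S$. For $0<t\le\pi/2$, put
\[
S_t=S\cos t+Z\sin t,\qquad u_t(r)=\E[Z\cos t-S\sin t\mid S_t=r].
\]
Given $F\in C_c^\infty(\R)$, let $\varphi(r)=\E F(r\cos t+Z\sin t)$. Gaussian integration by parts gives
\[
\varphi'(S)=\cot t\cdot\E_Z[ZF(S_t)],\qquad\varphi''(S)=\cot^2t\cdot\E_Z[(Z^2-1)F(S_t)].
\]
By the first identity, $\E[u_t(S_t)F(S_t)]=-\sin t\cdot\E[S\varphi(S)-\varphi'(S)]$. Lemma~\ref{lem:stein} and Cauchy--Schwarz in $Z$ then give
\[
\big|\E[u_t(S_t)F(S_t)]\big|\le\frac{\sin t\,(2\cot t+\sqrt2\cot^2t)}{\lambda\sqrt n}\,\|F(S_t)\|_{L^2}.
\]
As $F$ is arbitrary, $\|u_t(S_t)\|_{L^2}\le4\cot t/(\lambda\sqrt n)$.

The distribution function of $S_t$ is $R_t(r)=\E\,\Gamma\big((r-S\cos t)/\sin t\big)$, where $\Gamma$ is that of $Z$. It is $C^1$ in $(t,r)$, with $\partial_rR_t>0$ and $\partial_tR_t=-u_t\,\partial_rR_t$. So the quantile function $\xi_t=R_t^{-1}$ satisfies $\partial_t\xi_t=u_t(\xi_t)$. Under the uniform measure on $(0,1)$, $\xi_t$ has the law of $S_t$. Choose $t_0$ with $\sin t_0=1/\sqrt n$. By Minkowski's inequality,
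\[
W_2(S_{t_0},Z)\le\|\xi_{\pi/2}-\xi_{t_0}\|_{L^2(0,1)}\le\int_{t_0}^{\pi/2}\frac{4\cot t}{\lambda\sqrt n}\,dt=\frac{2\log n}{\lambda\sqrt n}.
\]
Finally, $\E(S-S_{t_0})^2=(1-\cos t_0)^2+\sin^2t_0\le2/n$. The triangle inequality and scaling by $\sqrt n$ give \eqref{eq:clt}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stein}]
Define
\[
b(x)=\E_y\varphi'(S),\qquad v(x)=\sqrt n\,\E_y[y\varphi(S)]-(\E b)\,x .
\]
Then $\E\ip x{v(x)}=n\,\E[S\varphi(S)-\varphi'(S)]$. Since $x$ is isotropic, Cauchy--Schwarz and the Poincar\'e inequality for each coordinate of $v$ give
\begin{equation}\label{eq:cfp}
|\E\ip xv|=|\E\ip x{v-\E v}|\le\sqrt{n/\lambda}\,\big(\E\|\nabla v\|_F^2\big)^{1/2}.
\end{equation}
The Jacobian of $v$ is
\[
\nabla v=\E_y[(yy^T-I)\varphi'(S)]+(b-\E b)\,I .
\]
By Lemma~\ref{lem:cov} applied to $y$, the first term has mean square Frobenius norm at most $4\,\E\varphi'(S)^2/\lambda$. For the second term, the Poincar\'e inequality for $x$ and Lemma~\ref{lem:cov} for $y$ give
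\[
\E\|(b-\E b)I\|_F^2=n\Var b\le\frac n\lambda\,\E|\nabla b|^2=\frac1\lambda\,\E_x\big|\E_y[y\varphi''(S)]\big|^2\le\frac1\lambda\,\E\varphi''(S)^2 .
\]
Thus $(\E\|\nabla v\|_F^2)^{1/2}\le\lambda^{-1/2}\big(2\|\varphi'(S)\|_{L^2}+\|\varphi''(S)\|_{L^2}\big)$. Insert this into \eqref{eq:cfp} and divide by $n$.
\end{proof}

\end{document}
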